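\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\Ann}{\mathop{\rm Ann}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark*}{Remark}
}

\begin{document}

\par\noindent {\LARGE\bf
Maximal dimension of linear ansatzes\\ for multidimensional evolution equations\par}

{\vspace{7mm}\par\noindent\hspace*{5mm}\parbox{115mm}{\small
In one space variable, an invariant subspace of a nonlinear differential operator of order~$k$ has dimension at most $2k+1$.
We establish what replaces this theorem in several space variables, where the dimension is unbounded.
Every finite-dimensional invariant subspace of a scalar nonlinear operator satisfies a linear differential constraint of order at most $2k+1$, and this bound is sharp.
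For an arbitrary system of evolution equations, the reduced system on an invariant subspace consists of a nonlinear subsystem and a chain of linear ones.
The dimension of this subsystem and the length of the chain are bounded in terms of the order and the numbers of variables alone.
Already for second-order scalar equations, the first bound must grow superexponentially with the number of space variables.
}\par\vspace{3mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}


\section{Introduction}

Many explicit solutions of nonlinear evolution equations are found with a linear ansatz
\begin{equation}\label{EqAnsatz}
u=\varphi_1(t)w_1(x)+\dots+\varphi_n(t)w_n(x).
\end{equation}
If the right hand side of the equation maps the span~$W$ of $w_1,\dots,w_n$ into itself, the ansatz reduces the equation to a system of $n$ ordinary differential equations.
Galaktionov~\cite{Galaktionov1990,Galaktionov1995} developed this observation into the method of invariant subspaces, also known as nonlinear or generalized separation of variables.
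The monograph~\cite{GS2007} collects its applications to diffusion, thin film, wave and dispersive equations.
The method is related to differential constraints~\cite{Olver1994}, to generalized conditional symmetries~\cite{FokasLiu1994,Zhdanov1995}
and to symmetries of linear ordinary differential equations~\cite{Svirshchevskii1995}.

The basic restriction on the method is Svirshchevskii's theorem on maximal dimension, see~\cite{Svirshchevskii1995,Svirshchevskii1996} and~\cite[Chapter~2]{GS2007}.
It states that $\dim W\leqslant2k+1$ whenever $W$ is invariant under a nonlinear \emph{ordinary} differential operator of order~$k$.
Dimension estimates for systems in one space variable, under assumptions on their coupling, were obtained in~\cite{Ma2012,ZhuQu2011}.
In several space variables, Kamran, Milson and Olver~\cite{KMO2000} solved the inverse problem of describing the operators that preserve a given subspace,
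and many particular subspaces have been found~\cite{GS2007,ZhuQu2016}.
The problem of maximal dimension itself has, to our knowledge, remained open there.
Elementary examples show that $\dim W$ is unbounded, even for a fixed first-order operator (Example~\ref{ExampleUnbounded}).
The question is therefore which quantity is bounded instead, and whether large subspaces can carry nonlinear dynamics of arbitrarily high dimension.

We answer both questions for systems of the general form
\begin{equation}\label{EqEvol}
u_t=F[u]=F(x,u_{(k)}),\qquad x=(x_1,\dots,x_N),\quad u=(u^1,\dots,u^m),
\end{equation}
where $u_{(k)}$ stands for the derivatives of~$u$ with respect to~$x$ of orders from~$0$ to~$k$.
For scalar nonlinear equations, the number $2k+1$ survives for every~$N$ as the sharp bound for the least order of a linear differential equation satisfied by~$W$.
For all systems~\eqref{EqEvol}, with no assumption on the form of the nonlinearity, the reduced system is triangular.
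It has a closed subsystem of dimension at most $C(N,m,k)$, and the other unknowns are found by solving at most $C(N,m,k)$ linear systems in succession.

Our approach is related to that of Kunzinger and Popovych~\cite{KP2011}.
For $(1+1)$-dimensional evolution equations they showed that parametric families of solutions, reducing ansatzes and compatible differential constraints determine one another,
and they expressed the compatibility through passivity and the Frobenius theorem.
We likewise replace the ansatz by the constraints that it satisfies and work with their compatibility.
The additional step needed in several variables is to separate the constraints of bounded order from the others.
The former define a larger family, in general infinite-dimensional.
We show that a sufficiently nonlinear equation would turn the first constraint of the latter kind into one of about half its order.
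To obtain uniform bounds we use ultraproducts, following van den Dries and Schmidt~\cite{DriesSchmidt1984};
see~\cite{HKM2012} for this technique in differential algebra.

In what follows $x$ ranges over a connected open set $\Omega\subset\mathbb R^N$.
The function~$F$ is real-analytic on a connected open subset of the jet space, and $W$ is a finite-dimensional space of real-analytic functions $\Omega\to\mathbb R^m$.
The smooth case is discussed in Section~\ref{SectionTriangular}.
The letters $\alpha$ and~$\gamma$ denote multiindices, $\p_i=\p/\p x_i$ and $u_\alpha=\p^\alpha u$.

Section~\ref{SectionConstraints} translates the invariance of a subspace into a condition on its constraints.
The sharp bound for scalar equations is proved in Section~\ref{SectionMinimalOrder}.
Section~\ref{SectionPassivity} contains auxiliary statements on linear systems.
In Section~\ref{SectionBoundedOrder} they are used to construct in~$W$ a flag adapted to all operators of a given order.
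The triangular form of reduced systems, its consequences and a lower bound for $C(N,1,2)$ are given in Section~\ref{SectionTriangular}.
The conclusion lists what has and has not been determined.

\section{Linear ansatzes and differential constraints}\label{SectionConstraints}

\begin{definition}
The space~$W$ is \emph{invariant} under~$F$ if there is a nonempty open convex set $\mathcal O\subset W$
such that for every $u\in\mathcal O$ the function $F[u]$ is defined on~$\Omega$ and belongs to~$W$.
The system of ordinary differential equations given by the vector field $u\mapsto F[u]$ on~$\mathcal O$ is the \emph{reduced system}.
\end{definition}

It is convenient to work over an arbitrary field~$K$ of characteristic zero with commuting derivations $\p_1,\dots,\p_N$ and field of constants~$\Bbbk$.
For the system~\eqref{EqEvol}, $K$ is the field of fractions of the ring of analytic functions on~$\Omega$, and $\Bbbk=\mathbb R$.
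The ring $D=K[\p_1,\dots,\p_N]$ of linear differential operators is a left and right Noetherian domain.
Hence it has a skew field of fractions, in which any finite set has both a common left and a common right denominator~\cite[Chapters~1 and~2]{McConnellRobson}.
All modules are left modules.
Tensor products are taken over~$K$, and derivations act on them by the Leibniz rule.

A row $P\in D^m$ maps $K^m$ to~$K$. We call it a \emph{constraint} for a $\Bbbk$-subspace $W\subset K^m$ if $PW=0$.
A \emph{linear operator} is an $m\times m$ matrix~$\Lambda$ over~$D$.
An element of $D^m\otimes D^m$ acts on pairs by $(a\otimes b)(v,w)=(av)(bw)$, and a \emph{bilinear operator}~$\beta$ is an $m$-tuple of such elements.
It has order at most~$k$ if neither argument is differentiated more than $k$ times.
The composition $P\beta$ belongs to $D^m\otimes D^m$, and the map $P\mapsto P\beta$ is $D$-linear.
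We say that $\Lambda$, resp.~$\beta$, \emph{preserves}~$W$ if $\Lambda W\subset W$, resp.\ $\beta(W,W)\subset W$.

\begin{lemma}\label{LemmaLinearizations}
If $W$ is invariant under~$F$, then for each $u\in\mathcal O$ the first and the second Fr\'echet derivatives $F'[u]$ and $F''[u]$
are a linear and a bilinear operator of order at most~$k$ that preserve~$W$.
\end{lemma}

\begin{proof}
Coordinates in~$W$ can be computed from values at finitely many points. So the map $u\mapsto F[u]$ from $\mathcal O$ to~$W$ is smooth.
Its first two differentials are the restrictions of $F'[u]$ and $F''[u]$ to~$W$, and they take values in~$W$.
\end{proof}

In particular, $PF''[u]$ vanishes on $W\times W$ for every constraint~$P$.
This is the compatibility condition of the constraint $Pu=0$ with~\eqref{EqEvol}, differentiated twice with respect to the parameters of the ansatz.

The way back from constraints to parameters is given by the following standard fact, which is the linear case of the count of parameters in~\cite{KP2011}.

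\begin{lemma}\label{LemmaFrobenius}
Let $P_1,\dots,P_d\in D^m$, and suppose that each $\p_iP_a$ coincides on~$W$ with a $K$-linear combination of $P_1,\dots,P_d$.
Then the common kernel of $P_1,\dots,P_d$ has codimension at most~$d$ in~$W$.
\end{lemma}

\begin{proof}
The vectors $y=(P_1w,\dots,P_dw)$, $w\in W$, solve a system $\p_iy=c_iy$, $i=1,\dots,N$, with matrices~$c_i$ over~$K$.
Take a shortest nontrivial $K$-linear relation between some solutions, with one coefficient equal to~$1$.
Its derivatives are shorter relations, so all its coefficients are constants.
Thus solutions that are independent over~$\Bbbk$ are independent over~$K$, and there are at most~$d$ of them.
\end{proof}

We will repeatedly use a fact of linear algebra.
If $b_1,\dots,b_n$ are $K$-linearly independent functions from a set~$R$ to~$K$, then the vectors $(b_1(w),\dots,b_n(w))$, $w\in R$, span~$K^n$.
Consequently,
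\begin{equation}\label{EqTensorInjective}
\mathrm{Map}(R,K)\otimes\mathrm{Map}(R,K)\longrightarrow\mathrm{Map}(R\times R,K)\quad\mbox{is injective.}
\end{equation}

Let $e_1,\dots,e_m$ be the standard basis of~$D^m$.
The \emph{degree} of a nonzero tensor $T=\sum c^{ij}_{\alpha\gamma}\,\p^\alpha e_i\otimes\p^\gamma e_j$ is the greatest value $d$ of $|\alpha|+|\gamma|$ that occurs in it.
Its \emph{symbol} is the matrix with the entries $\sum_{|\alpha|+|\gamma|=d}c^{ij}_{\alpha\gamma}\xi^\alpha\eta^\gamma$.
The \emph{component of bidegree} $(a,b)$ of the symbol is its part of degree~$a$ in~$\xi$ and of degree~$b$ in~$\eta$.
If $Q\in D$ has principal symbol~$q$, then the symbol of~$QT$ is $q(\xi+\eta)$ times the symbol of~$T$.

\begin{lemma}\label{LemmaExtreme}
Let $E$ be a $K$-subspace of~$D^m$, and let $\pi\colon E\to\mathrm{Map}(R,K)$ be a $K$-linear map whose kernel contains no nonzero element of order less than~$s$.
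If a nonzero tensor $T\in E\otimes E$ is such that $(\pi\otimes\pi)T$ vanishes on $R\times R$,
then each nonzero component of the symbol of~$T$ has a bidegree $(a,b)$ with $\max(a,b)\geqslant s$.
\end{lemma}

\begin{proof}
Put $Z=\ker\pi$. By~\eqref{EqTensorInjective} we have $T\in Z\otimes E+E\otimes Z$.
Choose a basis of~$Z$ with linearly independent principal symbols, and extend it to a $K$-basis of~$D^m$ with the same property.
Then $T$ is a combination of products of two basis elements, at least one of which lies in~$Z$.
The symbols of these products are linearly independent, so no cancellation occurs among them.
Each of them has a bidegree with $\max(a,b)\geqslant s$.
\end{proof}

\section{Constraints of minimal order}\label{SectionMinimalOrder}

In this section $m=1$.
By Lemma~\ref{LemmaExtreme}, the symbol of a compatibility condition can have only a few components.
The next lemma shows that it must have many. Its one-variable case is known as the Haj\'os lemma.

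\begin{lemma}\label{LemmaHajos}
Let $p(\xi)$ and $f(\xi,\eta)$ be nonzero homogeneous polynomials over~$K$, and let $\deg p=s$.
Then $\Theta=p(\xi+\eta)f(\xi,\eta)$ has at least $s+1$ nonzero components.
\end{lemma}

\begin{proof}
Denote by $\Theta_a$ the component of degree~$a$ in~$\xi$. With new indeterminates $\lambda$, $\varepsilon$ and $\zeta=(\zeta_1,\dots,\zeta_N)$ we have
\[
\sum_a\lambda^a\Theta_a(\xi,\xi+\varepsilon\zeta)=p\bigl((1+\lambda)\xi+\varepsilon\zeta\bigr)f(\lambda\xi,\xi+\varepsilon\zeta).
\]
Let $\varepsilon^jf_j$ be the lowest nonzero term of the last factor in powers of~$\varepsilon$.
The coefficient of~$\varepsilon^j$ on the right hand side is $(1+\lambda)^sp(\xi)f_j$.
This is a nonzero polynomial $\sum c_a\lambda^a$ over $K(\xi,\zeta)$, and $c_a\ne0$ implies $\Theta_a\ne0$.
Since $-1$ is a root of multiplicity at least~$s$, we have $\sum(-1)^aa^lc_a=0$ for $l=0,\dots,s-1$.
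By the Vandermonde determinant, at least $s+1$ of the~$c_a$ are nonzero.
\end{proof}

\begin{theorem}\label{TheoremOrder}
Let $F$ be a scalar operator of order at most~$k$ in $N$ variables that is not affine in~$u_{(k)}$.
Then each finite-dimensional invariant subspace of~$F$ is annihilated by a nonzero linear differential operator of order at most $2k+1$ with coefficients analytic on~$\Omega$.
For every $N$ and~$k$ this bound is attained.
\end{theorem}

\begin{proof}
Since $W$ is finite-dimensional, it has nonzero constraints. Let $P$ be one of minimal order~$s$.
Clearing denominators, we make its coefficients analytic. We may assume that $s>k$.

Then the matrix of derivatives of order at most~$k$ of a basis of~$W$ has rank $\binom{N+k}N$ over~$K$, and hence at all points of an open subset of~$\Omega$.
So the $k$-jets of the functions $u\in\mathcal O$ fill an open subset of the jet space.
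As $F$ is analytic and not affine, the bilinear operator $\beta=F''[u]$ is nonzero for some $u\in\mathcal O$.

By Lemma~\ref{LemmaLinearizations} the tensor $T=P\beta$ vanishes on $W\times W$.
Its symbol is $p(\xi+\eta)f(\xi,\eta)$, where $p$ and~$f$ are the symbols of~$P$ and~$\beta$.
All bidegrees $(a,b)$ occurring in it have the same sum and satisfy $a,b\leqslant s+k$.
By Lemma~\ref{LemmaExtreme}, either $a$ or $b$ lies between $s$ and $s+k$, which leaves at most $2k+2$ possibilities.
Lemma~\ref{LemmaHajos} now gives $s+1\leqslant2k+2$.

The operator $\sum_{|\alpha|=k}u_\alpha^2$ preserves the space of polynomials of degree at most~$2k$.
These polynomials have arbitrary $2k$-jets at each point and therefore satisfy no constraint of order less than $2k+1$.
\end{proof}

\begin{corollary}\label{CorollaryJets}
Under the assumptions of Theorem~\ref{TheoremOrder}, for $j\geqslant2k+1$ the $j$-jets of the elements of~$W$ at any point form a space of dimension at most
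$\binom{N+j}N-\binom{N+j-2k-1}N$.
\end{corollary}

\begin{proof}
The constraints $\p^\alpha P$, $|\alpha|\leqslant j-2k-1$, have order at most~$j$ and are independent over~$K$.
This bounds the rank over~$K$ of the matrix of derivatives of a basis of~$W$, and hence its rank at each point.
\end{proof}

For $N=1$ and large~$j$ this is Svirshchevskii's inequality $\dim W\leqslant2k+1$.
For $N>1$ the dimension itself is bounded if the nonlinearity is definite.
The proof is the usual comparison of orders of vanishing.

\begin{proposition}\label{PropositionDefinite}
Suppose that the quadratic form with the matrix $(F_{u_\alpha u_\gamma})$, $|\alpha|=|\gamma|=k$, is definite at the $k$-jet of some $u\in\mathcal O$ at some point~$x_0$.
Then $\dim W\leqslant\binom{N+2k}N$, and this bound is attained.
\end{proposition}

\begin{proof}
Let a nonzero $w\in W$ have the greatest order of vanishing~$\mu$ at~$x_0$.
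If $\mu>2k$, then by definiteness the function $F''[u](w,w)\in W$ vanishes at~$x_0$ to order exactly $2(\mu-k)>\mu$, which is impossible.
So the elements of~$W$ are determined by their $2k$-jets at~$x_0$.
Equality holds in the example that ends the proof of Theorem~\ref{TheoremOrder}.
\end{proof}

\begin{example}\label{ExampleUnbounded}
Let $N=2$ and $F[u]=u_y^2$, where the space variables are $x$ and~$y$.
For any~$n$ the ansatz $u=ay^2+p(x)y+q(x)$ with polynomials $p$ and~$q$ of degrees at most $n$ and~$2n$ gives the reduced system
\[
a_t=4a^2,\qquad p_t=4ap,\qquad q_t=p^2.
\]
The invariant subspace has dimension $3n+3$, and $n+2$ of the unknowns enter the reduced system nonlinearly.
Nevertheless, only the equation for~$a$ is nonlinear in its own unknown.
The remaining sections show that this pattern is the only source of unboundedness.
\end{example}

\section{Passivity and modules of constraints}\label{SectionPassivity}

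The statements of this section hold over any field~$K$ as in Section~\ref{SectionConstraints}, with any number of derivations.

Let $\Phi=D^r$ be a free module with basis $e_1,\dots,e_r$.
We rank the derivatives $\p^\alpha e_i$ first by $|\alpha|$ and then lexicographically by $(i,\alpha)$.
This is a well-ordering compatible with differentiation.
A nonzero $g\in\Phi$ is \emph{monic} if its highest, or \emph{leading}, derivative has coefficient~$1$.
Let $g_1,\dots,g_p$ be monic.
If the leading derivatives of $g_i$ and~$g_j$, $i\ne j$, belong to the same basis vector,
let $v_{ij}$ be their lowest common derivative, obtained from them by applying $\p^\alpha$ and~$\p^\gamma$, respectively.
The system $g_1,\dots,g_p$ is \emph{passive} if for each such pair there is a relation
\begin{equation}\label{EqIntegrability}
\p^\alpha g_i-\p^\gamma g_j-\sum_lQ_lg_l=0,\qquad Q_l\in D,
\end{equation}
in which the leading derivative of every nonzero $Q_lg_l$ is lower than~$v_{ij}$.
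The next lemma is the linear case of Riquier--Janet theory, known in algebra as the Buchberger--Schreyer theorem, cf.~\cite{Seiler2010}.

\begin{lemma}\label{LemmaPassive}
Every submodule of~$\Phi$ is generated by a finite passive system.
If $g_1,\dots,g_p$ is passive, then the relations~\eqref{EqIntegrability} generate all relations between the~$g_i$ over~$D$,
and every nonzero element~$e$ of the module generated by the~$g_i$ can be written as $\sum P_ig_i$ with $\ord P_i\leqslant\ord e$.
\end{lemma}

\begin{proof}
By Dickson's lemma, a submodule contains finitely many monic elements~$g_i$ such that the leading derivative of each of its nonzero elements is a derivative of the leading derivative of some~$g_i$.
Successive elimination of leading derivatives shows that the~$g_i$ generate the submodule and yields~\eqref{EqIntegrability}.

Now let the system be passive, let $e=\sum P_ig_i$, and let $v$ be the highest of the leading derivatives of the nonzero summands.
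Suppose that $e=0$ or that $v$ is higher than the leading derivative of~$e$.
Then $v$ is attained for at least two indices $i$ and~$j$, and it is a derivative of~$v_{ij}$.
Subtracting a suitable left multiple of~\eqref{EqIntegrability}, we decrease the number of indices for which $v$ is attained, without introducing higher derivatives.
The process terminates because the ranking is a well-ordering. Both assertions follow.
\end{proof}

\begin{lemma}\label{LemmaMiddle}
The module $\Phi\otimes\Phi$ is free with the basis $e_i\otimes\p^\gamma e_j$,
and each tensor of degree at most~$c$ is a combination of the basis elements with $|\gamma|\leqslant c$.
If $T$ is a nonzero $D$-linear combination of tensors of degree at most~$c$ and $\deg T=d$,
then the symbol of~$T$ has a nonzero component of a bidegree $(a,b)$ with
\[
\max(a,b)\leqslant\tfrac12(d+c+1).
\]
\end{lemma}

\begin{proof}
The only nonzero entry of the symbol of $Q(e_i\otimes\p^\gamma e_j)$ is $q(\xi+\eta)\eta^\gamma$,
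and $K[\xi,\eta]$ is free over $K[\xi+\eta]$ with the basis~$\eta^\gamma$.
The first assertion follows by induction on the degree.

It also follows that a nonzero entry of the symbol of~$T$ has the form $\Theta=\sum_{|\gamma|\leqslant c}q_\gamma(\xi+\eta)\eta^\gamma$.
Choose $\gamma$ with $q_\gamma\ne0$ and with $|\gamma|$ maximal. Then
\[
\prod_l(\p_{\eta_l}-\p_{\xi_l})^{\gamma_l}\,\Theta=\gamma!\,q_\gamma(\xi+\eta).
\]
The right hand side has a nonzero component of every bidegree $(a',b')$ with $a'+b'=d-|\gamma|$, as the substitution $\eta=\lambda\xi$ shows.
Take $a',b'\leqslant\frac12(d-|\gamma|+1)$.
This component comes from components of~$\Theta$ with $a\leqslant a'+|\gamma|$ and $b\leqslant b'+|\gamma|$.
\end{proof}

\begin{definition}
A $D$-module is \emph{purely infinite} if it has no nonzero submodule of finite dimension over~$K$.
\end{definition}

\begin{lemma}\label{LemmaTensor}
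If $M$ is purely infinite, then so is $M\otimes M$.
\end{lemma}

\begin{proof}
Let $S\subset M\otimes M$ be a finite-dimensional submodule, and let $U$ be the smallest $K$-subspace of~$M$ with $S\subset U\otimes M$.
It is finite-dimensional.
Write $T\in S$ as $\sum a_l\otimes b_l$ with independent~$b_l$, so that $a_l\in U$.
Both $\p_iT$ and $\sum a_l\otimes\p_ib_l$ lie in $U\otimes M$. Hence so does $\sum\p_ia_l\otimes b_l$, and $\p_ia_l\in U$.
The elements~$a_l$ obtained from all $T\in S$ span~$U$.
Thus $U$ is a submodule, and $U=0$.
\end{proof}

\begin{lemma}\label{LemmaNormalization}
Let $M$ be a nonzero, finitely generated and purely infinite $D$-module.
After an invertible linear change of $\p_1,\dots,\p_N$ with rational coefficients, there exist $\tau\geqslant1$ and a nonzero submodule $M_0\subset M$ with the following properties.
Every endomorphism of~$M$ maps $M_0$ into itself.
As a module over $D'=K[\p_1,\dots,\p_\tau]$, $M_0$ embeds into a free module of finite rank.
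\end{lemma}

\begin{proof}
Let $\tau$ be the least number such that, after a change of the above kind, $M$ has a nonzero $D$-submodule that is finitely generated over $D'=K[\p_1,\dots,\p_\tau]$.
Then $1\leqslant\tau\leqslant N$.
Since $M$ is Noetherian, there is a largest submodule~$M_0$ that is finitely generated over~$D'$. It is preserved by all endomorphisms.

Let $M_1$ be the $D'$-torsion submodule of~$M_0$.
If $Qe=0$ with $0\ne Q\in D'$, then $Q\p_je=-[\p_j,Q]e\in M_1$ for every~$j$, because $[\p_j,Q]\in D'$.
Hence $\p_je\in M_1$, and $M_1$ is a $D$-submodule.
It has finitely many generators over~$D'$, which are annihilated by nonzero operators $Q_l\in D'$.
After a generic rational change of $\p_1,\dots,\p_\tau$, each~$Q_l$ contains $\p_\tau^{\,\ord Q_l}$ with a nonzero coefficient.
Division by~$Q_l$ then shows that $M_1$ is finitely generated over $K[\p_1,\dots,\p_{\tau-1}]$.
By the choice of~$\tau$ we have $M_1=0$.

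Therefore $M_0$ embeds into a finite-dimensional left vector space over the skew field of fractions of~$D'$.
Multiplying on the right by a common right denominator of the coordinates of its generators, we embed it into a free $D'$-module.
\end{proof}

\section{Constraints of bounded order}\label{SectionBoundedOrder}

To distinguish constraints of bounded order from the others, we consider a sequence of spaces rather than a single one.
Fix $N$ and~$m$.
For $\nu\in\mathbb N$ let $K_\nu$ be a field as in Section~\ref{SectionConstraints}, with constants~$\Bbbk_\nu$,
and let $W_\nu\subset K_\nu^m$ be a finite-dimensional $\Bbbk_\nu$-subspace.
Choose a nonprincipal ultrafilter on~$\mathbb N$. The words ``for almost all~$\nu$'' refer to this ultrafilter.

Until Theorem~\ref{TheoremFlag}, $K$ and $W\subset K^m$ denote the ultraproducts of the~$K_\nu$ and of the~$W_\nu$, and $D=K[\p_1,\dots,\p_N]$.
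An operator over~$K$ has finitely many coefficients.
It is therefore represented by a sequence of operators over the~$K_\nu$ of bounded order, and every such sequence represents an operator over~$K$.
An identity between operators holds if and only if it holds for almost all~$\nu$.

A subspace $R\subset W$ is \emph{closed} if it is the common kernel in~$W$ of a subset of~$D^m$.
As $D^m$ is Noetherian, finitely many rows~$P_a$ suffice.
Then $R$ is the ultraproduct of the spaces $R_\nu=\{w\in W_\nu\mid P_{a\nu}w=0\mbox{ for all }a\}$.
Statements such as $PR=0$, $\Lambda R\subset R$ or $\beta(R,R)\subset R$ hold if and only if they hold for almost all~$\nu$.
We say that $R$ has \emph{finite codimension} if $\dim W_\nu/R_\nu$ is bounded by a fixed number for almost all~$\nu$.
We call $R$ \emph{stable} if it is closed and is preserved by every linear operator over~$K$ that preserves~$W$.

For a stable~$R$ put
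\[
\Ann R=\{P\in D^m\mid PR=0\},\qquad M(R)=D^m/\Ann R.
\]
The module $M(R)$ is a $K$-subspace of $\mathrm{Map}(R,K)$.
Each linear operator~$\Lambda$ preserving~$W$ defines the endomorphism $P\mapsto P\Lambda$ of~$M(R)$.
If a submodule of~$M(R)$ is preserved by all these endomorphisms, then its common kernel in~$R$ is stable.

Let $\mathcal B$ be the set of all bilinear operators over~$K$ that preserve~$W$.
For $\beta\in\mathcal B$ and $w\in W$, the linear operators $\beta(\cdot,w)$ and $\beta(w,\cdot)$ preserve~$W$ and hence~$R$.
In particular, $\beta(R,R)\subset R$.
In view of~\eqref{EqTensorInjective}, the map $P\mapsto P\beta$ induces a $D$-linear map
\[
T_\beta\colon M(R)\to M(R)\otimes M(R),
\]
and $T_\beta P=0$ if and only if $P$ vanishes on $\beta(R,R)$.
Denote by $L(R)$ the intersection of the kernels of all~$T_\beta$, $\beta\in\mathcal B$.

\begin{proposition}\label{PropositionKey}
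If $R$ is a nonzero stable subspace and $M(R)$ is purely infinite, then $L(R)\ne0$.
\end{proposition}

\begin{proof}
Suppose that $L(R)=0$.
Put $M=M(R)$ and take $\tau$, $D'$ and~$M_0$ from Lemma~\ref{LemmaNormalization}.
The same change of derivations is made in every~$K_\nu$.
We regard $M_0$ also as a submodule of a free $D'$-module~$\Phi$ of finite rank.
Below, orders of elements of~$M_0$ and degrees of tensors are measured in~$\Phi$.

{\it Step 1: $T_\beta M_0\subset M_0\otimes M_0$.}
Let $P\in M_0$ and $T_\beta P=\sum a_l\otimes b_l$ with independent~$b_l$.
For $w\in R$ the element $\sum(b_lw)a_l=P\beta(\cdot,w)$ is the image of~$P$ under an endomorphism of~$M$, so it lies in~$M_0$.
The vectors $(b_lw)_l$, $w\in R$, span the whole coordinate space, and hence $a_l\in M_0$.
Thus $T_\beta P\in M_0\otimes M$. By symmetry, $T_\beta P\in M\otimes M_0$.

{\it Step 2: a finite set of identities.}
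By Step~1 and Lemma~\ref{LemmaMiddle}, each $T_\beta$ maps~$M_0$ into the free $D'$-module $\Phi\otimes\Phi$.
Choose a finite set $\mathcal B_0\subset\mathcal B$ for which the common kernel~$Z$ of the maps~$T_\beta$ in~$M_0$ has the least rank over~$D'$.
If $Z\ne0$, then some $T_\beta$ is nonzero on~$Z$. Its image is torsion-free, so adding this~$\beta$ lowers the rank. Therefore $Z=0$.

Let $g_1,\dots,g_p$ be a passive system generating $M_0\subset\Phi$ over~$D'$, and let $\tilde g_i\in D^m$ represent $g_i$ as an element of~$M$.
Let $c$ bound the degrees of the tensors $t_{i\beta}=T_\beta g_i$, $\beta\in\mathcal B_0$.
Denote by~$\Gamma$ the matrix with the rows~$g_i$.
Denote by~$A$ the matrix whose $i$th row lists the coordinates of all $t_{i\beta}$, $\beta\in\mathcal B_0$, with respect to the basis elements from Lemma~\ref{LemmaMiddle} with $|\gamma|\leqslant c$.

Since $Z=0$, for a row~$X$ over~$D'$ the equality $XA=0$ implies $X\Gamma=0$.
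Clearing left denominators, we get the same implication over the skew field of fractions of~$D'$.
So $\Gamma$ is the product of~$A$ and a matrix over this skew field.
Clearing right denominators, we obtain a matrix~$Y$ over~$D'$ and a nonzero $q\in D'$ with
\begin{equation}\label{EqLeftInverse}
\Gamma q=AY.
\end{equation}

Now write each $t_{i\beta}$ as a finite sum of terms $Qg_j\otimes Q'g_l$ with $Q,Q'\in D'$, and choose representing sequences for all these objects.
For almost all~$\nu$ the following finitely many statements hold over~$K_\nu$.
\begin{itemize}\itemsep=0ex
\item[(a)] The $g_i$ are monic with the same leading derivatives, and the relations~\eqref{EqIntegrability} show that they form a passive system.
\item[(b)] These relations hold on~$R_\nu$ when each $g_i$ is replaced by~$\tilde g_i$.
\item[(c)] For $\beta\in\mathcal B_0$ we have $\beta(R_\nu,R_\nu)\subset R_\nu$, and $\tilde g_i\beta$ coincides on $R_\nu\times R_\nu$ with the tensor obtained from~$t_{i\beta}$ by the same replacement.
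\item[(d)] The $t_{i\beta}$ have degree at most~$c$ and coordinate matrix~$A$, the identity~\eqref{EqLeftInverse} holds, and $q\ne0$.
\end{itemize}

{\it Step 3: a constraint of minimal order.}
Fix such a~$\nu$. In this step all operators are taken over~$K_\nu$.
Let $E$ be the submodule of the free $D'$-module~$\Phi$ generated by the~$g_i$.
By (a), (b) and Lemma~\ref{LemmaPassive}, the rule $g_i\mapsto\tilde g_i|_{R_\nu}$ defines a $D'$-linear map
\[
\pi\colon E\to\mathrm{Hom}_{\Bbbk_\nu}(R_\nu,K_\nu).
\]
The target has finite dimension over~$K_\nu$, whereas $E$ does not, because $\tau\geqslant1$.
So we can choose a nonzero $e\in\ker\pi$ of minimal order~$s$.
By Lemma~\ref{LemmaPassive} we have $e=\sum X_ig_i=X\Gamma$ with $\ord X_i\leqslant s$.

The identity~\eqref{EqLeftInverse} gives $XAY=eq\ne0$, and hence $XA\ne0$.
Thus the tensor $T=\sum X_it_{i\beta}\in E\otimes E$ is nonzero for some $\beta\in\mathcal B_0$. Its degree is at most $s+c$.
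By (c) and the Leibniz rule, for $v,w\in R_\nu$ we have
\[
\bigl((\pi\otimes\pi)T\bigr)(v,w)=\pi(e)\bigl(\beta(v,w)\bigr)=0.
\]
We apply Lemmas~\ref{LemmaExtreme} and~\ref{LemmaMiddle} to~$T$, with $D'$ in the role of~$D$.
They give $s\leqslant\frac12(s+2c+1)$, that is, $s\leqslant2c+1$.

{\it Step 4: the contradiction.}
The number~$c$ does not depend on~$\nu$.
Hence the operators~$X_i$ found in Step~3 have bounded order and represent elements of the ring~$D'$ over~$K$.
The element $\sum X_ig_i$ is nonzero in~$\Phi$, and so it is nonzero in $M_0\subset M$.
On the other hand, its representative $\sum X_i\tilde g_i$ annihilates $R_\nu$ for almost all~$\nu$ and therefore belongs to $\Ann R$.
This is a contradiction.
\end{proof}

We can now prove the algebraic form of the main result.

\begin{theorem}\label{TheoremFlag}
For all $N$, $m$ and~$k$ there is a number $C=C(N,m,k)$ with the following property.
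Let $K$ be a field of characteristic zero with $N$ commuting derivations, and let $W\subset K^m$ be a finite-dimensional space over its field of constants.
Then there is a flag
\[
W=W_0\supset W_1\supset\dots\supset W_{s+1}=0,\qquad s\leqslant C,\quad\dim W/W_1\leqslant C,
\]
such that
\begin{itemize}\itemsep=0ex
\item[\rm(i)] each $W_i$ is cut out of~$W$ by constraints of order at most~$C$;
\item[\rm(ii)] each linear operator of order at most~$k$ that preserves~$W$ preserves every~$W_i$;
\item[\rm(iii)] each bilinear operator~$\beta$ of order at most~$k$ that preserves~$W$ satisfies $\beta(W_i,W_i)\subset W_{i+1}$ for $i=1,\dots,s$.
\end{itemize}
\end{theorem}

\begin{proof}
Otherwise, for every~$\nu$ there is a pair $(K_\nu,W_\nu)$ that has no such flag with $C=\nu$.
We form the ultraproducts $K$ and~$W$ as above.

The space~$W$ is stable and has finite codimension.
Among all stable subspaces of finite codimension choose one,~$R_1$, with maximal annihilator. This is possible because $D^m$ is Noetherian.
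The largest finite-dimensional submodule of~$M(R_1)$ is preserved by all endomorphisms, so its common kernel in~$R_1$ is stable.
Lemma~\ref{LemmaFrobenius}, applied over~$K_\nu$ to a basis of this submodule, shows that the kernel again has finite codimension.
By maximality the submodule is zero. Thus $M(R_1)$ is purely infinite.

Suppose that a nonzero stable subspace~$R_i$ with purely infinite $M(R_i)$ has been constructed.
Let $R_{i+1}$ be the common kernel of~$L(R_i)$ in~$R_i$.
If $\Lambda$ preserves~$W$ and $\beta\in\mathcal B$, then $\Lambda\beta\in\mathcal B$.
Hence $L(R_i)\Lambda\subset L(R_i)$, and $R_{i+1}$ is stable. By construction,
\begin{equation}\label{EqDerived}
\beta(R_i,R_i)\subset R_{i+1}\quad\mbox{for all}\quad\beta\in\mathcal B.
\end{equation}
It follows from~\eqref{EqDerived} that an element of~$M(R_i)$ vanishing on~$R_{i+1}$ belongs to~$L(R_i)$.
Therefore $M(R_{i+1})=M(R_i)/L(R_i)$.
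The maps~$T_\beta$ embed this module into a product of copies of $M(R_i)\otimes M(R_i)$, so it is purely infinite by Lemma~\ref{LemmaTensor}.
By Proposition~\ref{PropositionKey}, $\Ann R_{i+1}$ is strictly larger than $\Ann R_i$.
As $D^m$ is Noetherian, we reach $R_{s+1}=0$ for some $s\geqslant0$.

For almost all~$\nu$ the spaces $R_{i\nu}$ form a flag in~$W_\nu$ whose last member is zero.
Its length, the codimension of~$R_{1\nu}$ and the orders of the defining constraints are bounded independently of~$\nu$.
If (ii) or~(iii) failed for almost all~$\nu$, the offending operators, being of order at most~$k$, would represent an operator over~$K$.
This operator would contradict the stability of the~$R_i$ or the inclusion~\eqref{EqDerived}.
So for some large~$\nu$ the space~$W_\nu$ has a flag with $C=\nu$, contrary to its choice.
\end{proof}

\section{Triangular form of reduced systems}\label{SectionTriangular}

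We return to the system~\eqref{EqEvol} and take $C=C(N,m,k)$ from Theorem~\ref{TheoremFlag}.

\begin{theorem}\label{TheoremTriangular}
Let $W$ be a finite-dimensional invariant subspace of a system~\eqref{EqEvol}.
In a suitable basis of~$W$ the unknowns of the ansatz~\eqref{EqAnsatz} split into tuples $\varphi^0,\dots,\varphi^s$ for which the reduced system has the form
\begin{equation}\label{EqTriangular}
\begin{split}
&\varphi^0_t=G(\varphi^0),\\
&\varphi^i_t=A^i(\varphi^0,\dots,\varphi^{i-1})\,\varphi^i+B^i(\varphi^0,\dots,\varphi^{i-1}),\quad i=1,\dots,s.
\end{split}
\end{equation}
Here $s\leqslant C$, and the tuple~$\varphi^0$, which may be empty, has at most $C$ components.
The basis and the splitting depend only on $W$ and~$k$, and not on~$F$.
\end{theorem}

\begin{proof}
Choose a basis adapted to the flag from Theorem~\ref{TheoremFlag}, so that $W_i$ is given by $\varphi^0=0$, \dots, $\varphi^{i-1}=0$.
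Write the reduced system as $\varphi^i_t=G^i(\varphi^0,\dots,\varphi^s)$.
By Lemma~\ref{LemmaLinearizations} and property~(ii), its linearization at each point of~$\mathcal O$ preserves the flag.
Hence $\p G^i/\p\varphi^j=0$ for $j>i$.
By property~(iii), the second derivatives of~$G^i$ with respect to~$\varphi^i$ vanish for $i\geqslant1$.
Since $\mathcal O$ is convex, this gives~\eqref{EqTriangular}.
\end{proof}

Call a subspace $R\subset W$ a \emph{linear block} if $F'[u]R\subset R$ and $F''[u](R,R)=0$ for all $u\in\mathcal O$.
This means that the reduced system projects to $W/R$ and is affine along the fibers.

\begin{corollary}\label{CorollaryMaxDim}
An invariant subspace without nonzero linear blocks has dimension at most $C(N,m,k)$.
\end{corollary}

\begin{proof}
If $W_1\ne0$, the last nonzero member of the flag is a linear block.
\end{proof}

\begin{corollary}\label{CorollaryBlowUp}
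If $\mathcal O=W$, then a solution of~\eqref{EqEvol} in~$W$ exists exactly as long as its component~$\varphi^0$ does.
Thus blow-up on~$W$ is decided by a system of at most $C(N,m,k)$ ordinary differential equations.
\end{corollary}

\begin{proof}
Once $\varphi^0$ is known on an interval, the other equations in~\eqref{EqTriangular} are successively linear with continuous coefficients on that interval.
\end{proof}

\begin{remark*}
As the basis does not depend on~$F$, Theorem~\ref{TheoremTriangular} also covers right hand sides that depend on~$t$ or on control parameters.
It remains true for smooth $F$ and~$W$ if there is a point~$x_0$ at which no nonzero element of~$W$ is flat.
Indeed, one passes to Taylor series at~$x_0$ and applies Theorem~\ref{TheoremFlag} to the field of fractions of $\mathbb R[[x-x_0]]$.
Some assumption of this kind is necessary.
On a set with $n$ connected components, the equation $u_t=u^2$ restricted to locally constant functions is a system of $n$ independent Riccati equations.
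\end{remark*}

One linear system does not suffice in~\eqref{EqTriangular}.
In Example~\ref{ExampleUnbounded} every linear block lies in the kernel of~$\p_y$ and so has codimension at least $n+2$.
One might also expect from Proposition~\ref{PropositionDefinite} that the tuple~$\varphi^0$ has at most $\binom{N+2k}N$ components when $m=1$.
This is far from true.

\begin{example}\label{ExampleLowerBound}
Let $N\geqslant2$. Assign the weight $2^{j-1}$ to~$x_j$, and let $W$ consist of the weighted homogeneous polynomials of weight~$2^N$.
The operators
\[
\Lambda_j=x_{j+1}\p_j^2,\qquad\Lambda_{N-1+j}=x_j^2\p_{j+1},\qquad j=1,\dots,N-1,
\]
preserve~$W$. For $u\in W$ the function $\p_Nu$ has weight $2^{N-1}$, and $\p_N^2u$ is a constant.
Hence $W$ is invariant, with $\mathcal O=W$, under the second-order operator
\[
F[u]=(\p_Nu)^2+\sum_{l=1}^{2N-2}(\p_N^2u)^{l+1}\Lambda_lu.
\]

Suppose that $R$ is a nonzero linear block.
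Since $F''[0](v,v)=2(\p_Nv)^2$, we have $\p_NR=0$.
For $v\in R$ it follows that $F'[u]v=\sum_l(\p_N^2u)^{l+1}\Lambda_lv$.
The constant $\p_N^2u$ takes all real values, so every~$\Lambda_l$ preserves~$R$.
The operators $x_j^2\p_{j+1}$ raise the ordinary degree of monomials, which is bounded on~$W$.
Applying them repeatedly, we find a nonzero element of~$R$ annihilated by all of them. It is a multiple of $x_1^{2^N}$.
Suitable powers of $\Lambda_1$, \dots, $\Lambda_{N-1}$ take this monomial successively to nonzero multiples of $x_2^{2^{N-1}}$, \dots, $x_N^2$.
This contradicts $\p_NR=0$.

So Corollary~\ref{CorollaryMaxDim} applies to~$W$.
For $j=2,\dots,N$ choose any exponent of~$x_j$ between $0$ and $2^{N-j+1}/N$.
The resulting monomial can be completed by a power of~$x_1$ to an element of~$W$. Therefore
\[
C(N,1,2)\geqslant\dim W\geqslant2^{N(N-1)/2}N^{1-N}.
\]
\end{example}

\section{Conclusion}

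The theorem on maximal dimension extends to several space variables in the following way.
\begin{enumerate}\itemsep=0.5ex
\item
For scalar nonlinear equations, the quantity bounded by $2k+1$ is the least order of a linear constraint satisfied by the subspace.
This bound is sharp for every~$N$. Only for $N=1$ is it a bound for the dimension.

\item
For a definite nonlinearity the maximal dimension equals $\binom{N+2k}N$.
Without an assumption on the nonlinearity the dimension is unbounded.

\item
For every system of evolution equations, all but a bounded number of the unknown functions in a reducing linear ansatz are found from a bounded number of linear systems.
In particular, subspaces without linear blocks have bounded dimension.

\item
The decomposition of the reduced system is determined by the subspace and the order of the equation, and it is cut out by constraints of bounded order.
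\end{enumerate}

The proof of Theorem~\ref{TheoremFlag} gives no explicit value of $C(N,m,k)$.
Example~\ref{ExampleLowerBound} shows that the logarithm of $C(N,1,2)$ grows at least quadratically in~$N$, and we have not determined its true growth.
Our arguments use the invariance of the whole subspace and the fact that the equation is solved for~$u_t$.
They do not cover invariant nonlinear subsets of linear spaces or equations with nonlocal terms, such as the pressure in incompressible flow.

\end{document}
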